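\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Fr}{\mathrm{Fr}}
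\newcommand{\FM}{\mathrm{FM}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[The standard conjectures $\mathrm{C}^+$ and $\mathrm{D}$ via two Frobenius maps]{On the noncommutative standard conjectures of type $\mathrm{C}^+$ and $\mathrm{D}$ via two Frobenius maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing the absolute Frobenius with the cyclotomic Frobenius, we give a short proof of a theorem of Tabuada: for a smooth projective scheme over a perfect field of positive characteristic, the standard conjectures of type $\mathrm{C}^+$ and $\mathrm{D}$ are equivalent to their noncommutative versions. The ratio of the two Frobenius maps splits the Bhatt--Morrow--Scholze filtration on topological periodic cyclic homology, with $p$ inverted, and it identifies the class of a vector bundle with its crystalline Chern character. Both equivalences then follow from the classical Riemann--Roch theorem. As a by-product, we compute the action of every Fourier--Mukai functor in crystalline terms.
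\end{abstract}

\maketitle

%-------------------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------------------
Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W(k)$, and put $K:=W(k)[1/p]$. For a smooth projective $k$-scheme $X$ we write $H^\ast(X):=H^\ast_\crys(X/W(k))[1/p]$, and we denote by $\pi_X^+$ the projector of $H^\ast(X)$ onto its even part. Two of Grothendieck's standard conjectures \cite{Grothendieck,Kleiman} concern us here. Conjecture $\mathrm{C}^+(X)$ predicts that $\pi^+_X$ is induced by an algebraic cycle on $X\times X$ with rational coefficients. Conjecture $\mathrm{D}(X)$ predicts that a numerically trivial cycle on $X$ with rational coefficients has class zero in $H^\ast(X)$.

In \cite{Tabuada}, Tabuada attached to each smooth proper dg category $\cA$ two conjectures $\mathrm{C}^+_\nc(\cA)$ and $\mathrm{D}_\nc(\cA)$, in which topological periodic cyclic homology $TP$ takes the place of crystalline cohomology; they are recalled in \S\ref{sec:conj}. His main result compares the two settings through the dg category $\perf_\dg(X)$ of perfect complexes.

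\begin{theorem}[{\cite[Thm.~1.1]{Tabuada}}]\label{thm:main}
For every smooth projective $k$-scheme $X$,
$$\mathrm{C}^+(X)\Leftrightarrow \mathrm{C}^+_\nc(\perf_\dg(X)) \qquad\text{and}\qquad \mathrm{D}(X)\Leftrightarrow \mathrm{D}_\nc(\perf_\dg(X))\,.$$
\end{theorem}

The purpose of this note is to give a simpler proof. Besides the canonical map $\can\colon TC^-(X)\to TP(X)$, there are two Frobenius maps at our disposal: the cyclotomic Frobenius $\varphi\colon TC^-(X)\to TP(X)$, and the pull-back $F^\ast$ along the absolute Frobenius of $X$. After inverting $p$ we can form their ratio
$$\psi:=\can\circ\varphi^{-1}\circ F^\ast\,.$$
The two Frobenius maps act in the same way on crystalline cohomology, but differently on the periodicity class. Hence $\psi$ acts by distinct scalars on the graded pieces of the Bhatt--Morrow--Scholze filtration, and splits it. Also, $\psi$ raises the class of a line bundle to the $p^{\mathrm{th}}$ power. The logarithm of this class therefore has weight one, and this forces the splitting to produce the Chern character (Theorem~\ref{thm:Chern}). What remains is Riemann--Roch for the diagonal (type $\mathrm{C}^+$) and for the structure morphism (type $\mathrm{D}$).

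\begin{remark}[Comparison with the original proof]
The only earlier proof known to us is that of \cite[\S5 and \S8]{Tabuada}. It shares with ours one deep input, the filtration of \cite{BMS}, of which we need only the equal characteristic case (Theorem~\ref{thm:BMS}). It also relies on the following results, none of which is used here:
\begin{itemize}
\item[(i)] The Adams operations on $TP$ and their eigenvalues \cite[Prop.~9.14]{BMS}. These are computed in \cite{BMS} as an application of the comparison with the complex $A\Omega$ in mixed characteristic.
\item[(ii)] The K\"unneth theorem for $TP$ of Blumberg and Mandell \cite{BM}.
\item[(iii)] The embeddings of the orbit categories of Chow and numerical motives into noncommutative motives \cite{book}, and a fullness lemma from \cite{MT}.
\end{itemize}
In addition, the original argument needs the isomorphism between $TP$ and crystalline cohomology to respect correspondences. In \cite[\S8]{Tabuada} this is attributed to naturality, although the construction directly gives naturality only for pull-backs. We prove the required compatibility in Proposition~\ref{prop:FM}.
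\end{remark}

\begin{remark}[Related work]
The idea of splitting the filtration by the eigenspaces of an operator is due to Scholze, who used Adams operations; see \cite[Thm.~5.2]{Tabuada} and \cite{Elmanto}. The agreement of the two Frobenius maps in weight zero is \cite[Thm.~8.17]{BMS}. The automorphism $\varphi\circ\can^{-1}$ appears in the work of Hesselholt \cite{Hesselholt} and Tabuada \cite{Weil} on zeta functions. In algebraic $K$-theory it is classical that the absolute Frobenius acts as the $p^{\mathrm{th}}$ Adams operation; see \cite{Hiller}. Other trace maps are identified with crystalline Chern characters, by reduction to line bundles, in \cite[\S3.2]{Morrow} and (up to scalars) in the proof of \cite[Thm.~D]{AMMN}. Recovering a kernel from the diagonal is a standard device for Fourier--Mukai functors; see \cite{Huybrechts}. Our contribution is the use of $\psi$ to obtain the splitting and the Chern character together, and the direct deduction of Theorem~\ref{thm:main} from them.
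\end{remark}

%-------------------------------------------------------------------------------
\section{Preliminaries}
%-------------------------------------------------------------------------------
From now on $X$ and $Y$ are smooth projective $k$-schemes, and $p_1,p_2$ are the projections of $X\times Y$.

\subsection{Dg categories}\label{sub:dg}
Our terminology is that of \cite{Keller}. The dg category $\perf_\dg(X)$ is smooth and proper, and $\boxtimes\colon \perf_\dg(X)\otimes\perf_\dg(Y)\to\perf_\dg(X\times Y)$ is a Morita equivalence. By \cite[Thm.~8.15]{Toen}, the morphisms $\perf_\dg(X)\to\perf_\dg(Y)$ in the Morita homotopy category are the Fourier--Mukai functors
$$\FM_E:=Rp_{2\ast}(p_1^\ast(-)\otimes E)\,,\qquad E\in\perf(X\times Y)\,.$$
Under $\boxtimes$, the functor $\id\otimes\FM_E\colon\perf_\dg(X\times X)\to\perf_\dg(X\times Y)$ is given by $Rp_{13\ast}(p_{12}^\ast(-)\otimes p_{23}^\ast E)$. In particular, if $\Delta\subset X\times X$ is the diagonal, then
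\begin{equation}\label{eq:kernel}
(\id\otimes\FM_E)(\cO_\Delta)\simeq E\,.
\end{equation}

\subsection{Cycles and crystalline cohomology}\label{sub:crys}
We use the following classical facts \cite{Berthelot,GM}. The theory $H^\ast$ has a K\"unneth isomorphism, Poincar\'e duality, and a cycle class map $CH^\ast(X)_\bbQ\to H^\ast(X)$ compatible with products, pull-backs and push-forwards. Pull-back to a projective bundle is injective, and $H^2(\bbP^N)$ is spanned by $h:=c_1(\cO(1))$. The crystalline Frobenius $\Fr$ of $H^\ast(X)$ is bijective. A class $z\in H^{\mathrm{even}}(X\times Y)$ induces the map $z_\ast:=p_{2\ast}(p_1^\ast(-)\cdot z)$ from $H^\ast(X)$ to $H^\ast(Y)$, and $[\Delta]_\ast=\id$.

The Chern character $\ch\colon K_0(X)_\bbQ\to CH^\ast(X)_\bbQ$ is a ring isomorphism, and the Todd class $\td_X$ is a unit. The Grothendieck--Riemann--Roch theorem \cite[\S15.2]{Fulton}, for $X\to X\times X$ and for $X\to\Spec k$, gives
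\begin{equation}\label{eq:GRR}
p_1^\ast\td_X\cdot\ch(\cO_\Delta)=[\Delta]\,,\qquad\qquad \chi(X,\alpha)=\deg(\ch(\alpha)\cdot\td_X)\,.
\end{equation}
We write $\ch_\crys$ for $\ch$ followed by the cycle class map.

%-------------------------------------------------------------------------------
\section{Topological periodic cyclic homology}\label{sec:TP}
%-------------------------------------------------------------------------------
The spectra $TC^-(\cA)$ and $TP(\cA)$ are the homotopy fixed points and the Tate construction of the circle action on $THH(\cA)$; see \cite{Hesselholt,NS}. They are lax symmetric monoidal additive invariants of dg categories, and they do not depend on the $k$-linear structure. For a scheme we abbreviate $TP(\perf_\dg(X))$ to $TP(X)$, and likewise for $TC^-$. These are $p$-complete $E_\infty$-rings, contravariant for all morphisms of schemes. In particular, the absolute Frobenius $F$ of $X$ acts on them. There are two ring maps
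$$\can,\varphi\colon TC^-(X)\too TP(X)\,,$$
which commute with the maps induced by dg functors. By \cite[Cor.~IV.4.13]{NS},
\begin{equation}\label{eq:point}
TC^-_\ast(\bbF_p)=\bbZ_p[u,v]/(uv-p)\,,\quad TP_\ast(\bbF_p)=\bbZ_p[t^{\pm1}]\,,\quad \can(v)=t\,,\quad\varphi(v)=qt\,,
\end{equation}
where $|u|=2$, $|v|=|t|=-2$, and $q\in p\bbZ_p^\times$. Moreover, $TP_\ast(k)=W(k)[t^{\pm1}]$. A subscript $1/p$ means that $p$ has been inverted.

A perfect complex $E$ on $X$ defines a dg functor $\perf_\dg(\bbF_p)\to\perf_\dg(X)$. Let $\tau^-(E)\in TC^-_0(X)$ and $\tau(E)\in TP_0(X)$ be the images of $1$ under this functor. Then $\tau$ is a ring homomorphism on $K_0(X)$ which commutes with all dg functors, including $F^\ast$. Since $\can(1)=\varphi(1)=1$, we have
\begin{equation}\label{eq:fixed}
\can(\tau^-(E))=\varphi(\tau^-(E))=\tau(E)\,.
\end{equation}

We quote the following result, in which $H^\ast_\syn$ denotes quasisyntomic cohomology.

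\begin{theorem}[Bhatt--Morrow--Scholze \cite{BMS}]\label{thm:BMS}\leavevmode
\begin{itemize}
\item[(i)] There are multiplicative spectral sequences, natural in $X$,
$$H^i_\syn(X,\pi_{2n}TC^-)\Rightarrow TC^-_{2n-i}(X)\,,\qquad H^i_\syn(X,\pi_{2n}TP)\Rightarrow TP_{2n-i}(X)\,,$$
which induce finite filtrations on each homotopy group. Their differentials increase the \emph{weight} $n$. The maps $\can$, $\varphi$ and $F^\ast$ induce multiplicative maps of spectral sequences.
\item[(ii)] The map $\can$ identifies the sheaves $\pi_0TC^-$ and $\pi_0TP$. There is a natural isomorphism of graded $W(k)$-algebras $H^\ast_\syn(X,\pi_0TP)\simeq H^\ast_\crys(X/W(k))$, under which $\varphi\circ\can^{-1}$ becomes $\Fr$.
\item[(iii)] On the sheaf $\pi_0TP$ one has $F^\ast=\varphi\circ\can^{-1}$.
\end{itemize}
\end{theorem}

These are Theorems 1.12, 1.10 and 8.17 of \cite{BMS}, respectively. They are stated there for rings, and pass to $X$ by Zariski descent along a finite affine cover. The filtrations come from the Postnikov filtrations of the sheaves $TC^-$ and $TP$, so every natural transformation, such as $F^\ast$, preserves them. They are complete and exhaustive, and their graded pieces are computed by the de Rham--Witt complex and its Nygaard subcomplexes \cite[Rk.~1.11 and \S8]{BMS}. Thus $i$ ranges over a bounded interval independent of $n$, which accounts for the finiteness in (i).

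In the ring $H^\ast(X)[t^{\pm1}]$, we give $H^i(X)\,t^{-n}$ degree $2n-i$ and weight $n$.

\begin{proposition}[Splitting]\label{prop:split}
After inverting $p$, the maps $\can$ and $\varphi$ are isomorphisms on homotopy groups. There is an isomorphism of graded $K[t^{\pm1}]$-algebras
$$\vartheta_X\colon TP_\ast(X)_{1/p}\stackrel{\simeq}{\too}H^\ast(X)[t^{\pm1}]\,,$$
natural for pull-backs, under which the ring endomorphism $\psi:=\can\circ\varphi^{-1}\circ F^\ast$ becomes multiplication by $q^n$ in weight $n$.
\end{proposition}

\begin{proof}
Invert $p$ in the two spectral sequences. Since $uv=p$, the class $v$ becomes a unit of weight $-1$, as is $t$. By Theorem~\ref{thm:BMS}(ii), the initial pages are therefore $H^\ast(X)[v^{\pm1}]$ and $H^\ast(X)[t^{\pm1}]$. The map $F^\ast$ fixes $t$, because $t$ comes from $\bbF_p$. So \eqref{eq:point} and Theorem~\ref{thm:BMS}(ii)--(iii) give, for $x\in H^\ast(X)$,
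$$\can(xv^{-n})=x\,t^{-n}\,,\qquad \varphi(xv^{-n})=q^{-n}\,\Fr(x)\,t^{-n}\,,\qquad F^\ast(xt^{-n})=\Fr(x)\,t^{-n}\,.$$
As $\Fr$ is bijective, $\can$ and $\varphi$ are isomorphisms of spectral sequences, hence of their filtered abutments. Thus $\psi$ is defined, it acts on the spectral sequence for $TP$, and
$$\psi(xt^{-n})=q^n\,xt^{-n}\,.$$

The scalars $q^n\in\bbQ_p$ are pairwise distinct. The differentials are $\bbQ_p$-linear, commute with $\psi$ and change the weight, so they vanish. Consequently $TP_m(X)_{1/p}$ has a finite $\psi$-stable filtration whose $n^{\mathrm{th}}$ graded piece is $H^{2n-m}(X)\,t^{-n}$, and $\psi$ acts on this piece by $q^n$. It follows that the $\bbQ_p$-linear operator $\psi$ is diagonalizable, and that its $q^n$-eigenspace lies in the $n^{\mathrm{th}}$ step of the filtration and projects isomorphically onto the $n^{\mathrm{th}}$ graded piece. Let $\vartheta_X$ be the sum of these projections. It is multiplicative and natural because $\psi$ and the filtration are. Naturality for $X\to\Spec k$ shows that it is $K[t^{\pm1}]$-linear.
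\end{proof}

For $\lambda\in K^\times$, the quotient $TP_\ast(\cA)_{1/p}/(t-\lambda)$ is a $\bbZ/2$-graded $K$-vector space with even part $TP_0(\cA)_{1/p}$ and odd part $TP_1(\cA)_{1/p}$. This is the space denoted by $TP_\pm(\cA)_{1/p}$ in \cite{Tabuada}. The choice of $\lambda$ affects only the product of two odd classes, and plays no role in the conjectures of \S\ref{sec:conj}.

\begin{theorem}[Chern character]\label{thm:Chern}
For a suitable $\lambda\in K^\times$, independent of $X$, there are isomorphisms of $\bbZ/2$-graded $K$-algebras
$$\theta_X\colon TP_\pm(X)_{1/p}\stackrel{\simeq}{\too}H^\ast(X)\,,$$
natural for pull-backs, such that $\theta_X\circ\tau=\ch_\crys$ on $K_0(X)_\bbQ$.
\end{theorem}

\begin{proof}
Let $y:=\tau(\cO(1))\in TP_0(\bbP^N)_{1/p}$, with $N\geq1$. Since $F^\ast\cO(1)\simeq\cO(p)$, the equalities \eqref{eq:fixed} give
$$\psi(y)=(\can\circ\varphi^{-1})(\tau(\cO(p)))=\tau(\cO(p))=y^p\,.$$
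The Koszul complex shows that $(y-1)^{N+1}=0$. So $\log y$ is defined, and $\psi(\log y)=p\log y$. Comparing valuations, $q^n=p$ is possible only for $n=1$. By Proposition~\ref{prop:split}, $\vartheta(\log y)$ therefore lies in $H^2(\bbP^N)\,t^{-1}$, that is,
$$\vartheta(y)=\exp(\lambda\, h\,t^{-1})\qquad\text{for some }\lambda\in K\,.$$
Restriction to a line shows that $\lambda$ does not depend on $N$. If $\lambda$ were zero, then $\tau(\cO(1))=\tau(\cO)$ on $\bbP^1$, and the dg functor $R\Gamma(\bbP^1,-)$ would yield $2=1$ in $K$. Hence $\lambda\neq0$, and we define $\theta_X$ by setting $t=\lambda$ in $\vartheta_X$.

The maps $\theta\circ\tau$ and $\ch_\crys$ are ring homomorphisms, commute with pull-backs, and agree on $\cO_{\bbP^N}(1)$. Every line bundle on $X$ is a ratio of two very ample ones, so they agree on line bundles. The class of a vector bundle becomes a sum of classes of line bundles on its flag bundle, and pull-back to the flag bundle is injective on $H^\ast$. So the two maps agree on vector bundles, and these generate $K_0(X)$.
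\end{proof}

We keep this value of $\lambda$ for the rest of the paper.

%-------------------------------------------------------------------------------
\section{Noncommutative motives}\label{sec:NC}
%-------------------------------------------------------------------------------
Only the definitions are needed; see \cite[\S4.1]{book}. Each smooth proper dg category $\cA$ has a motive $U(\cA)_\bbQ$ in the category $\NChow(k)_\bbQ$ of noncommutative Chow motives. The morphisms $U(\cA)_\bbQ\to U(\cB)_\bbQ$ form the group $K_0(\cA^\op\otimes\cB)_\bbQ$, and they are composed by tensoring bimodules. Put $U(X)_\bbQ:=U(\perf_\dg(X))_\bbQ$. By \S\ref{sub:dg},
\begin{equation}\label{eq:Hom}
\Hom(U(X)_\bbQ,U(Y)_\bbQ)=K_0(X\times Y)_\bbQ\,,
\end{equation}
with $[E]$ corresponding to $\FM_E$. Being an additive invariant, $TP_\pm(-)_{1/p}$ extends to a $\bbQ$-linear functor on $\NChow(k)_\bbQ$; see \cite[\S2.3]{book}.

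A morphism $f\colon a\to b$ is {\em homologically trivial} if $TP_\pm(f)_{1/p}=0$. It is {\em numerically trivial} if the categorical trace of $g\circ f$ vanishes for every $g\colon b\to a$.

%-------------------------------------------------------------------------------
\section{Noncommutative standard conjectures of type $\mathrm{C}^+$ and $\mathrm{D}$}\label{sec:conj}
%-------------------------------------------------------------------------------
Let $\cA$ be a smooth proper dg category. View $K_0(\cA)_\bbQ$ as $\Hom(U(k)_\bbQ,U(\cA)_\bbQ)$, and let $K_0(\cA)_\bbQ/_{\!\sim\mathrm{hom}}$ and $K_0(\cA)_\bbQ/_{\!\sim\mathrm{num}}$ be its quotients by the homologically trivial and the numerically trivial morphisms. The conjectures of \cite[\S7]{Tabuada} read as follows.

\smallskip

{\bf Conjecture $\mathrm{C}^+_\nc(\cA)$:} Some endomorphism of $U(\cA)_\bbQ$ acts on $TP_\pm(\cA)_{1/p}$ as the projector onto the even part.

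\smallskip

{\bf Conjecture $\mathrm{D}_\nc(\cA)$:} The quotients $K_0(\cA)_\bbQ/_{\!\sim\mathrm{hom}}$ and $K_0(\cA)_\bbQ/_{\!\sim\mathrm{num}}$ coincide.

%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:main}}
%-------------------------------------------------------------------------------
\subsection*{Type $\mathrm{C}^+$}
We first compute the action of the morphisms \eqref{eq:Hom}.

\begin{proposition}\label{prop:FM}
For every $\alpha\in K_0(X\times Y)_\bbQ$,
$$\theta_Y\circ TP_\pm(\alpha)_{1/p}\circ\theta_X^{-1}=\big(p_1^\ast\td_X\cdot\ch_\crys(\alpha)\big)_\ast\,.$$
\end{proposition}

\begin{proof}
By linearity we may take $\alpha=[E]$. Call the left-hand side $g$; it is $K$-linear and preserves parity. The external product
$$TP_\pm(X)_{1/p}\otimes_K TP_\pm(Y)_{1/p}\too TP_\pm(X\times Y)_{1/p}$$
sends $x\otimes y$ to $p_1^\ast x\cdot p_2^\ast y$. Since $\theta$ respects products and pull-backs, it turns this map into the K\"unneth isomorphism of crystalline cohomology. The external product is natural in each dg category. Hence $\theta$ turns the map induced by $\id\otimes\FM_E$ into
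$$\id\otimes g\colon H^\ast(X)\otimes H^\ast(X)\too H^\ast(X)\otimes H^\ast(Y)\,.$$
Applying $\theta\circ\tau=\ch_\crys$ to \eqref{eq:kernel}, we get
$$(\id\otimes g)(\ch_\crys(\cO_\Delta))=\ch_\crys(E)\,.$$
Multiplication by $p_1^\ast\td_X$ commutes with $\id\otimes g$, so the first formula of \eqref{eq:GRR} gives
$$(\id\otimes g)[\Delta]=p_1^\ast\td_X\cdot\ch_\crys(E)\,.$$
Finally, the correspondence $(\id\otimes g)[\Delta]$ induces the map $g\circ[\Delta]_\ast=g$.
\end{proof}

Take $Y=X$. As $\alpha$ runs through $K_0(X\times X)_\bbQ$, the class $p_1^\ast\td_X\cdot\ch(\alpha)$ runs through all of $CH^\ast(X\times X)_\bbQ$. Since $\theta_X$ preserves parity, Proposition~\ref{prop:FM} shows that $\mathrm{C}^+_\nc(\perf_\dg(X))$ holds if and only if $\pi_X^+=z_\ast$ for some $z\in CH^\ast(X\times X)_\bbQ$. Such a $z$ is a finite sum of correspondences $z_r$, where $(z_r)_\ast$ shifts the cohomological degree by $2r$. As $\pi_X^+$ preserves the degree, $\pi_X^+=z_\ast$ implies $\pi^+_X=(z_0)_\ast$. So this condition is exactly $\mathrm{C}^+(X)$.

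\subsection*{Type $\mathrm{D}$}
Let $\alpha\in K_0(X)_\bbQ=\Hom(U(k)_\bbQ,U(X)_\bbQ)$. The map $TP_\pm(\alpha)_{1/p}$ has source $TP_\pm(k)_{1/p}=K$ and sends $1$ to $\tau(\alpha)$. By Theorem~\ref{thm:Chern}, $\alpha$ is therefore homologically trivial if and only if $\ch_\crys(\alpha)=0$, that is, if and only if the cycle $\ch(\alpha)$ is homologically trivial.

By \eqref{eq:Hom}, the morphisms $U(X)_\bbQ\to U(k)_\bbQ$ are the classes $\beta\in K_0(X)_\bbQ$. The composite $\beta\circ\alpha$ is an endomorphism of the unit object, so it equals its own trace. By \eqref{eq:GRR} it is the rational number
$$\chi(X,\alpha\cdot\beta)=\deg\big(\ch(\alpha)\cdot\ch(\beta)\cdot\td_X\big)\,.$$
As $\beta$ varies, $\ch(\beta)\cdot\td_X$ runs through all of $CH^\ast(X)_\bbQ$. So $\alpha$ is numerically trivial if and only if the cycle $\ch(\alpha)$ is numerically trivial.

The isomorphism $\ch\colon K_0(X)_\bbQ\to CH^\ast(X)_\bbQ$ thus matches the two homological equivalence relations, and also the two numerical ones. Hence $\mathrm{D}_\nc(\perf_\dg(X))$ is equivalent to $\mathrm{D}(X)$. \qed

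\end{document}
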